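# An elementary proof of the $SL_2$ Kakeya maximal inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Harris's $L^{4/3}$ Kakeya maximal inequality for $SL_2$ tubes. The tools are Plancherel's theorem, Hölder's inequality and Riesz–Thorin interpolation. Inserting one weight into the same argument gives the sharp exponent $3/2$.

## 1. Introduction

An *$SL_2$ line* in $\mathbb R^3$ is a line of the form $(a,b,0)+\mathbb R(c,d,1)$ with $ad-bc=1$, or of the form $(0,0,z_0)+\mathbb R(c,d,0)$. An *$SL_2$ tube* is a tube whose axis lies on such a line.

**Theorem 1.** *Let $p=4/3$ or $p=3/2$, and let $0<\delta\le 1/2$. Let $\mathbb T$ be a family of $SL_2$ tubes of length $1$ and radius $\delta$ such that*
$$\#\{T\in\mathbb T:T\subseteq S\}\le (r/\delta)^2 \tag{1}$$
*for every tube $S$ of length $2$ and radius $r\in[\delta,1]$. Then for every $\epsilon>0$,*
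$$\int_{B(0,1)}\Big(\sum_{T\in\mathbb T}\chi_T\Big)^p\le C_\epsilon\,\delta^{-\epsilon}\,\delta^2\,\#\mathbb T .$$

The case $p=4/3$ is the main theorem of Harris [H, Theorem 1.1]. Harris also showed that the inequality fails for $p>3/2$.

### Previous work

Fässler–Orponen [FO] and Katz–Wu–Zahl [KWZ] proved that $SL_2$ Kakeya sets have dimension $3$. The volume estimate of [KWZ] rests on a variant of Wolff's circular maximal theorem, and does not give Theorem 1 for any $p>1$.

Harris's proof builds on [GGGHMW]. It uses refined decoupling for the cone, a decomposition into good and bad wave packets, and a bootstrapping argument. Jeon and Oh [JO] recently removed refined decoupling from the proof of the positive-measure theorem of [GGGHMW]. Their argument still uses decoupling and the good–bad decomposition.

The shortest route to $p=4/3$ that I can assemble from the literature uses the Sobolev estimates of Pramanik and Seeger [PS1] for restricted X-ray transforms (see also [Be]). In the range needed, those estimates rely on the Bourgain–Demeter decoupling theorem [BD].

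A recent preprint [O] announces the full Kakeya maximal conjecture in $\mathbb R^3$. That conjecture concerns tubes with separated directions, which (1) does not require.

The range $4/3<p\le 3/2$ is left open in [H]. I recall that a later version, joint with J. Green and Y. Ou, reaches $3/2$. I have not been able to confirm this, and I claim no priority for that exponent.

### What is new

The contribution is the proof. **Sections 2 and 3 prove Harris's theorem in full.** They quote no decoupling, Kakeya, projection or maximal theorem, and use no wave packets, stationary phase or pigeonholing.

The point is that only a fourth moment is needed. In suitable coordinates, and on narrow frequency windows, that moment is controlled by one fact: two numbers are determined by their sum and the sum of their squares. Section 4 reaches $p=3/2$ through a weighted form of the same step.

The ideas I borrow are these.

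- The duality between lines and points comes from [L, FO, H].
- The $L^4$ orthogonality argument is that of Fefferman [F] and Córdoba [C].
- Treating a thin slice of a cone as a parabola and iterating is the device of Pramanik and Seeger [PS2], also used in [BD]. Finishing with $L^2$–$L^\infty$ interpolation follows [PS1, PS2].
- Lemma 5 plays the role of refined decoupling [GIOW, GGGHMW], and the last step of Section 4 plays the role of Harris's bootstrap.

### The analytic statement

Identify $f=(f_0,f_1,f_2)\in\mathbb R^3$ with the polynomial $f(t)=f\cdot\gamma(t)$, where $\gamma(t)=(1,t,t^2)$. For a function $g$ on $\mathbb R^3$ and an interval $I\subseteq[-1,1]$, put
$$X_Ig(f)=\int_I g\big(t,f(t),f'(t)\big)\,dt,\qquad X=X_{[-1,1]}.$$

**Theorem 2.** *Let $q=4$ or $q=3$, and let $2<\alpha\le3$. Let $\mu$ be a Borel measure supported in $B(0,\rho)\subset\mathbb R^3$, with $\mu(B(f,r))\le r^\alpha$ for all $f$ and all $r>0$. Then*
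$$\|Xg\|_{L^q(\mu)}\le C_{\alpha,\rho}\|g\|_q\qquad\text{for all } g\in C_c^\infty(\mathbb R^3).$$

The case $q=4$ gives $p=4/3$, and the case $q=3$ gives $p=3/2$.

**Conventions.** Constants in $\lesssim$ may depend on $\alpha$, on $\rho$, and on an integer $K\ge 2$ that will be chosen in terms of $\alpha$. The constants $C_0,C_1,\dots$ and those in $O(\cdot)$ are absolute; in particular, they do not depend on $K$. The *spectrum* of a function is the support of its Fourier transform. We often use $|\gamma|\le\sqrt3$ and $|\gamma'|\le\sqrt5$ on $[-1,1]$.

## 2. Proof of Theorem 2 for $q=4$

### Frequency windows

Put $\kappa=1+K^{-2}$. Choose a smooth $\beta:\mathbb R\to[0,1]$, supported in $[1/\kappa,\kappa]$, with $\sum_{j\in\mathbb Z}\beta(s/\kappa^j)=1$ for $s>0$. Let $\hat g(t,\xi,\eta)$ denote the Fourier transform of $g(t,u,v)$ in $(u,v)$.

For $\lambda,\nu\in\{\pm\kappa^j:j\in\mathbb Z\}$, let $P=P_{\lambda,\nu}$ be the Fourier multiplier $\beta(\xi/\lambda)\beta(\eta/\nu)$. It is convolution in $(u,v)$ with the kernel $|\lambda\nu|\check\beta(\lambda u)\check\beta(\nu v)$, whose $L^1$ norm is $\lesssim1$.

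Fix $\lambda,\nu$, and write $U_I=X_IPg$ and $U=U_{[-1,1]}$. Then
$$U_I(f)=\int_I\iint \widehat{Pg}(t,\xi,\eta)\,e^{2\pi i(\xi f(t)+\eta f'(t))}\,d\xi\,d\eta\,dt. \tag{2}$$
On the support of the integrand,
$$|\xi/\lambda-1|\le K^{-2},\qquad 1/2\le \eta/\nu\le 2. \tag{3}$$

**Lemma 3.** *For $2\le q<\infty$,*
$$\int_{\mathbb R^3}|U_I|^q\lesssim \frac{|I|^{q-2}}{|\nu|}\int_{I\times\mathbb R^2}|g|^q,$$
*where the constant may also depend on $q$.*

*Proof.* The phase in (2) is $f\cdot\zeta$, where
$$\zeta=(\zeta_0,\zeta_1,\zeta_2)=\xi\gamma(t)+\eta\gamma'(t)=(\xi,\ \xi t+\eta,\ \xi t^2+2\eta t).$$
The map $(t,\xi,\eta)\mapsto\zeta$ has Jacobian $2|\eta|$. It is injective on the region (3), because $\xi=\zeta_0\neq0$, $\eta^2=\zeta_1^2-\zeta_0\zeta_2$, the sign of $\eta$ is fixed, and $t=(\zeta_1-\eta)/\xi$. By Plancherel's theorem, for any $g\in L^2$,
$$\int|U_I|^2=\int_I\iint\frac{|\widehat{Pg}|^2}{2|\eta|}\le\frac1{|\nu|}\int_{I\times\mathbb R^2}|g|^2 .$$
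Also $\|U_I\|_\infty\lesssim |I|\,\|g\|_{L^\infty(I\times\mathbb R^2)}$. Apply the Riesz–Thorin theorem to $g\mapsto U_I$. ∎

**Lemma 4.** *Suppose $|I|\ge K^2|\nu/\lambda|$, and divide $I$ into $K$ equal intervals $J$. Then*
$$\int|U_I|^4\le C_0K\sum_J\int|U_J|^4 .$$

*Proof.* Write $t\in I$ as $t=t_0+|I|s$ with $s\in[0,1]$, and regard each $J$ as an interval of length $1/K$ in $s$. Put $\tilde f(s)=\lambda f(t_0+|I|s)$. We use $\tilde f\in\mathbb R^3$ as the variable of integration. This linear change of variables multiplies both sides by the same constant.

The phase in (2) becomes
$$\tilde f\cdot\Big(\frac{\xi}{\lambda}\,\gamma(s)+\frac{\eta}{\lambda|I|}\,\gamma'(s)\Big).$$
By (3) and the hypothesis on $|I|$, the vector in parentheses is within $7K^{-2}$ of $\gamma(s)$. So the spectrum of $U_JU_{J'}$ is within $14K^{-2}$ of $\gamma(J)+\gamma(J')$. Let $\Omega_{J,J'}$ be the closed $15K^{-2}$-neighbourhood of $\gamma(J)+\gamma(J')$.

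We claim that *each point $\zeta$ lies in $O(1)$ of the sets $\Omega_{J,J'}$.* Indeed, if $\zeta=\gamma(s)+\gamma(s')+O(K^{-2})$, then
$$s+s'=\zeta_1+O(K^{-2}),\qquad (s-s')^2=2\zeta_2-\zeta_1^2+O(K^{-2}).$$
Thus $\zeta$ determines $s+s'$ and $|s-s'|$, and hence the pair $\{s,s'\}$, up to $O(1/K)$. This proves the claim.

By Plancherel's theorem, the claim, and two applications of Cauchy–Schwarz,
$$\int|U_I|^4=\Big\|\sum_{J,J'}U_JU_{J'}\Big\|_2^2\le C_0\sum_{J,J'}\|U_JU_{J'}\|_2^2=C_0\int\Big(\sum_J|U_J|^2\Big)^2\le C_0K\sum_J\int|U_J|^4 .\quad∎$$

### Completion of the proof

Put $\sigma=(\alpha-2)/2$, and fix $K$ so large that $C_0\le K^{\sigma/3}$.

On the support of $\mu$, the function $Xg$ depends only on the values of $g$ in a ball determined by $\rho$. After a smooth cutoff and normalisation, we may therefore assume $\|g\|_4=1$ and $\|g\|_1\lesssim1$. By (2) and dominated convergence, $Xg=\sum_{\lambda,\nu}XP_{\lambda,\nu}g$ pointwise. So it suffices to bound the sum of $\|U\|_{L^4(\mu)}$ over all pairs $(\lambda,\nu)$.

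Put $R=\max(|\lambda|,|\nu|)$. Call the pair *minor* if $\min(|\lambda|,|\nu|)<R^{-2}$, and *major* otherwise.

**Minor pairs.** Formula (2) gives $\|U\|_\infty\lesssim|\lambda\nu|\,\|g\|_1\lesssim|\lambda\nu|$. The minor pairs therefore contribute
$$\lesssim\sum_{R\in\kappa^{\mathbb Z}}R\min(R,R^{-2})\lesssim1 .$$

**Major pairs.** Here $R\ge1$ and $|\nu/\lambda|\ge R^{-3}$. Let $n\ge0$ be the least integer such that $\ell:=2K^{-n}<K^2|\nu/\lambda|$. Then
$$\ell/|\nu|\le K^2/R,\qquad K^n\le R^3 . \tag{4}$$
The first inequality holds by the choice of $n$ if $R=|\lambda|$, and because $\ell\le2$ if $R=|\nu|$. The second is trivial if $n=0$, and otherwise follows from $K\ell\ge K^2R^{-3}$. In particular, $C_0^n\le R^\sigma$.

Starting from $[-1,1]$, apply Lemma 4 through $n$ generations of intervals, and then apply Lemma 3. Since $K^n=2/\ell$,
$$\int|U|^4\le (C_0K)^n\sum_{|I|=\ell}\int|U_I|^4\lesssim \frac{R^\sigma}{\ell}\cdot\frac{\ell^2}{|\nu|}\lesssim R^{\sigma-1}. \tag{5}$$

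It remains to pass from Lebesgue measure to $\mu$. By (2), the spectrum of $U$ lies in $B(0,8R)$. So $U$ equals its convolution with $R^3\phi(R\,\cdot)$ for a fixed Schwartz function $\phi$, and Hölder's inequality gives
$$|U(f)|^4\lesssim\int|U(h)|^4\,\frac{R^3\,dh}{(1+R|f-h|)^{7}} . \tag{6}$$
Summing the hypothesis on $\mu$ over dyadic annuli gives, for every $h$,
$$\int\frac{R^3\,d\mu(f)}{(1+R|f-h|)^{4}}\lesssim R^{3-\alpha}. \tag{7}$$
By (5), (6) and (7),
$$\int|U|^4\,d\mu\lesssim R^{3-\alpha}R^{\sigma-1}=R^{-\sigma}.$$
For each $R=\kappa^j$ with $j\ge0$ there are $\lesssim 1+j$ major pairs. They contribute $\lesssim\sum_{j\ge0}(1+j)\kappa^{-j\sigma/4}\lesssim1$ in total. This proves Theorem 2 for $q=4$. ∎

## 3. Theorem 2 implies Theorem 1

Let $1/p+1/q=1$, and put $\Pi_tf=(f(t),f'(t))$. Theorem 2 and Hölder's inequality give
$$\Big|\int Xg\,d\mu\Big|\lesssim\mu(\mathbb R^3)^{1/p}\|g\|_q.$$
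By duality, the measure $dt\,d(\Pi_{t\#}\mu)$ on $[-1,1]\times\mathbb R^2$ has a density $F$, and
$$\int F^p\lesssim\mu(\mathbb R^3). \tag{8}$$

**From lines to polynomials.** Discard the tubes that miss $B=B(0,1)$. The others lie in $B(0,3)$.

Every $SL_2$ line satisfies $dz=x\,dy-y\,dx$, and in particular is not vertical. This equation, the ball $B$ and condition (1) are invariant under rotations about the $z$-axis. After splitting $\mathbb T$ into two families and rotating one by $\pi/2$, we may assume that each axis satisfies $y=mx+b$ with $|m|\le1$. Then $dz=-b\,dx$, so the axis is
$$\{(t,\ mt+b,\ c-bt):t\in\mathbb R\},\qquad m,b,c=O(1). \tag{9}$$

Associate to $T$ the polynomial $f_T(t)=mt^2+2bt-c$. The diffeomorphism
$$\Phi(x,y,z)=(x,\ xy-z,\ 2y)$$
has Jacobian $2$ and maps the line (9) to the curve $(t,f_T(t),f_T'(t))$. Hence
$$\Phi(T\cap B)\subseteq\{(t,w):|t|\le1,\ |w-\Pi_tf_T|\le C_1\delta\}. \tag{10}$$

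**The ball condition.** We claim that
$$\#\{T:|f_T-f|\le r\}\lesssim(r/\delta)^2\qquad(f\in\mathbb R^3,\ r\ge\delta). \tag{11}$$
By (9), the tubes being counted lie within $C_2r$ of a single line, where $C_2\ge1$. If $C_2r\le1/4$, they have diameter at most $3/2$. Each then lies in one of $O(1)$ tubes of length $2$ and radius $C_2r$ along that line, and (1) gives (11).

For larger $r$ it is enough to know that $\#\mathbb T\lesssim\delta^{-2}$. This also follows from (1): by compactness, each $T$ lies in one of $O(1)$ fixed tubes of length $2$ and radius $1$.

**Conclusion.** We may assume $\epsilon\le1$. Put $\alpha=2+\epsilon$ and
$$d\mu=c_0\,\delta^{\alpha-3}\sum_T\chi_{B(f_T,C_3\delta)}(f)\,df ,$$
where $C_3$ is a large constant. By (11), a ball of radius $r\ge\delta$ has measure $\lesssim c_0\delta^{\alpha-2}r^2$, and a ball of radius $r<\delta$ has measure $\lesssim c_0\delta^{\alpha-3}r^3$. So $\mu$ satisfies the hypotheses of Theorem 2, with $\rho=O(1)$, if $c_0$ is a small enough constant.

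For $|t|\le1$, the linear map $f\mapsto(\Pi_tf,f_2)$ has determinant $1$ and a uniformly bounded inverse. If $C_3$ is large, the image of $B(f_T,C_3\delta)$ therefore contains the ball of radius $2C_1\delta$ about the image of $f_T$. So the pushforward of $\chi_{B(f_T,C_3\delta)}\,df$ under $\Pi_t$ has density $\gtrsim\delta$ on the disc $|w-\Pi_tf_T|\le C_1\delta$. By (10),
$$F\circ\Phi\gtrsim\delta^{\epsilon}\sum_T\chi_T\quad\text{a.e. on }B.$$
Now (8) gives
$$\int_B\Big(\sum_T\chi_T\Big)^p\lesssim\delta^{-p\epsilon}\mu(\mathbb R^3)\lesssim\delta^{-p\epsilon}\,\delta^{2+\epsilon}\,\#\mathbb T\le\delta^{-\epsilon}\,\delta^2\,\#\mathbb T .\quad∎$$

This completes the proof of Harris's theorem.

## 4. The sharp exponent: Theorem 2 for $q=3$

We may assume that $\mu$ has a bounded density. Indeed, mollifying $\mu$ preserves the ball condition, and we can pass to the limit because $Xg$ is continuous.

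Let $A$ be the best constant in $\|Xg\|_{L^3(\mu)}\le A\|g\|_3$. It is finite, because $|Xg|^3\le4X(|g|^3)$ and the measures $\Pi_{t\#}\mu$ have uniformly bounded densities. By approximation, the same constant works for all continuous $g\in L^3$. We shall prove
$$A\lesssim(1+A)^{1/4}, \tag{12}$$
which gives $A\lesssim1$.

### The weight

As before, assume $\|g\|_3=1$ and $\|g\|_1\lesssim1$, and fix $\lambda,\nu$. Define
$$\omega(u,v)=|\lambda\nu|\Big(1+\frac{|\lambda u|+|\nu v|}{K^2}\Big)^{-3},\qquad W_I=X_I(1+\omega*|g|),\qquad W=W_{[-1,1]},$$
where the convolution is in $(u,v)$. The weight $W_I$ is bounded, is at least $|I|$, and is additive in $I$.

The kernel of $P$ is $\lesssim\omega$ in absolute value, and $\|\omega\|_1\lesssim1$. Hence
$$|U_I|\lesssim W_I,\qquad \|W\|_{L^3(\mu)}\lesssim1+A . \tag{13}$$
By the triangle inequality, translating $\omega$ by $(u,v)$ changes it by a factor of at most $(1+K^{-2}(|\lambda u|+|\nu v|))^3$. Therefore, for all $f,h\in\mathbb R^3$,
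$$W_I(f+h)\le\Big(1+\sup_{t\in I}\frac{|\lambda h(t)|+|\nu h'(t)|}{K^2}\Big)^3\,W_I(f). \tag{14}$$

**Lemma 5.** *Under the hypotheses of Lemma 4,*
$$\int\frac{|U_I|^4}{W_I}\le C_4\sum_J\int\frac{|U_J|^4}{W_J}.$$

*Proof.* Work in the variable $\tilde f$ of Lemma 4. There (14) gives
$$W_I(\tilde f+\tilde h)\le(1+4K^{-2}|\tilde h|)^3\,W_I(\tilde f).$$
Fix a Schwartz function $\psi\ge0$ on $\mathbb R^3$ with integral $1$ and spectrum in the unit ball. Put
$$V(\tilde f)=\int W_I(\tilde f-K^2z)^{-1/2}\,\psi(z)\,dz .$$
Then $VW_I^{1/2}$ lies between the two absolute constants $\int(1+4|z|)^{\pm3/2}\psi(z)\,dz$.

The function $V$ is bounded and has spectrum in $B(0,K^{-2})$. So $VU_JU_{J'}$ is in $L^2$ and has spectrum in $\Omega_{J,J'}$. These sets have overlap $O(1)$, so Plancherel's theorem gives
$$\|VU_I^2\|_2^2\le C_0\sum_{J,J'}\|VU_JU_{J'}\|_2^2.$$
Replacing $V^2$ by $1/W_I$ on both sides, we obtain
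$$\int\frac{|U_I|^4}{W_I}\le C_4\int\frac{\big(\sum_J|U_J|^2\big)^2}{\sum_JW_J}\le C_4\sum_J\int\frac{|U_J|^4}{W_J}.$$
The last step is Cauchy–Schwarz. ∎

### Proof of (12)

Choose $K$ so that $C_4\le K^{\sigma/3}$. The minor pairs contribute $\lesssim1$, as before.

For a major pair, take $n$ and $\ell$ as in (4). Iterate Lemma 5, and then use (13) and Lemma 3 with $q=3$:
$$\int\frac{|U|^4}{W}\le C_4^n\sum_{|I|=\ell}\int\frac{|U_I|^4}{W_I}\lesssim R^\sigma\sum_{|I|=\ell}\int|U_I|^3\lesssim R^\sigma\frac{\ell}{|\nu|}\lesssim R^{\sigma-1}.$$
Since $K\ge2$, (14) gives $1/W(f)\le(1+R|f-h|)^3/W(h)$. Combining this with (6) and (7),
$$\int\frac{|U|^4}{W}\,d\mu\lesssim R^{3-\alpha}\int\frac{|U|^4}{W}\lesssim R^{-\sigma}.$$
By Hölder's inequality and (13),
$$\|U\|_{L^3(\mu)}\le\Big(\int\frac{|U|^4}{W}\,d\mu\Big)^{1/4}\|W\|_{L^3(\mu)}^{1/4}\lesssim R^{-\sigma/4}(1+A)^{1/4}.$$
Summing over the pairs and taking the supremum over $g$ proves (12). This proves Theorem 2 for $q=3$, and Section 3 then gives Theorem 1 for $p=3/2$. ∎

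## 5. Restricted projections

The argument also recovers Harris's inequality for projections onto planes [H, Theorem 1.2], which is the case $p=4/3$ below. Let $\pi_\theta$ be the orthogonal projection onto $(\cos\theta,\sin\theta,1)^\perp$, and let $c_\alpha(\mu)=\sup_{x,r}r^{-\alpha}\mu(B(x,r))$.

**Corollary 6.** *Let $p=4/3$ or $p=3/2$, and let $\alpha>2$. For every Borel measure $\mu$ on $B(0,1)$ with $c_\alpha(\mu)<\infty$,*
$$\int_0^{2\pi}\|\pi_{\theta\#}\mu\|_p^p\,d\theta\le C_\alpha\,\mu(\mathbb R^3)\,c_\alpha(\mu)^{p-1}.$$

*Proof.* We may assume $\mu\ne0$, which forces $\alpha\le3$. The kernel of $\Pi_t$ is spanned by $(t^2,-2t,1)$. The linear isomorphism $Lf=(f_2-f_0,-f_1,f_2+f_0)$ sends this vector to $(1+t^2)(\cos\theta,\sin\theta,1)$, where $\theta=2\arctan t$.

So $\pi_\theta L=M_t\Pi_t$ for a linear isomorphism $M_t$ between planes. By continuity, its Jacobian is bounded above and below for $|t|\le1$. Apply (8) to a small constant multiple of $L^{-1}_\#\mu/c_\alpha(\mu)$. This bounds the integral over $|\theta|\le\pi/2$. Rotating $\mu$ by $\pi$ about the vertical axis gives the other half. ∎
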